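\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{COR}[THM]{Corollary}
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{CLAIM}{Claim}
\theoremstyle{definition}
\newtheorem{DEFN}[THM]{Definition}
\theoremstyle{remark}
\newtheorem*{REM}{Remark}
\numberwithin{equation}{section}
\newcommand{\Db}{\overline{\Delta}}

\title[Sparse highly connected spanning subgraphs: a short proof]{A short proof that dense directed graphs have sparse highly connected spanning subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kang proved that a strongly $k$-connected $n$-vertex digraph $D$ can be reduced to at most $kn+800k(k+\Db(D))$ edges without losing strong $k$-connectivity, where $\Db(D)$ is the largest number of non-neighbours of a vertex. For strongly $k$-arc-connected directed multigraphs, the corresponding bound is $kn+670k(k+\Db(D))$. We give one short proof of both statements, with the smaller bound $kn+110k\Db(D)+354k^2$. The proof uses two orderings of the vertices, an out-degree ordering and a weighted median order, and needs no dominating sets. It can be carried out in polynomial time.

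\medskip
\noindent\textup{2020} \textit{Mathematics Subject Classification}: Primary 05C20; Secondary 05C40.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

How many edges of a highly connected digraph must be kept if it is to stay highly connected? A strongly $k$-connected or strongly $k$-arc-connected digraph on $n\ge2$ vertices has at least $kn$ edges, since every out-degree is at least $k$. Two classical results show that twice this number is always enough.

\begin{itemize}
\item[(1)] (Mader~\cite{Mader}) An edge-minimal strongly $k$-connected digraph on $n\ge 4k+3$ vertices has at most $2k(n-k)$ edges.
\item[(2)] (Dalmazzo~\cite{Dalmazzo}) An edge-minimal strongly $k$-arc-connected directed multigraph on $n$ vertices has at most $2k(n-1)$ edges.
\end{itemize}

The factor $2$ is needed in general, but not for tournaments. Bang-Jensen, Huang, and Yeo~\cite{BHY} showed that $kn+136k^2$ edges suffice to keep a tournament strongly $k$-arc-connected. Answering a question of Bang-Jensen~\cite{BJ}, Kang, Kim, Kim, and Suh~\cite{KKKS} obtained the bound $kn+750k^2\log_2(k+1)$ for strong $k$-connectivity. Kang then removed the logarithm and extended both results to dense digraphs. Call two distinct vertices \emph{non-neighbours} if no edge joins them in either direction, and let $\Db(D)$ be the largest number of non-neighbours of a vertex of $D$.

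\begin{THM}[Kang~\cite{Kang}]\label{thm:kang}
Let $k,n\ge1$. A strongly $k$-connected $n$-vertex digraph $D$ has a strongly $k$-connected spanning subgraph with at most $kn+800k\Db(D)+800k^2$ edges. A strongly $k$-arc-connected $n$-vertex directed multigraph $D$ has a strongly $k$-arc-connected spanning subgraph with at most $kn+670k\Db(D)+670k^2$ edges.
\end{THM}

Smaller constants are known under additional hypotheses. A theorem of Zhou, Bang-Jensen, and Yan~\cite{ZBY} gives $kn+98k^2+38k+3$ for strongly $k$-connected semicomplete digraphs whose in-degrees and out-degrees are all at least $26k+15$. A theorem of Zhou, Bang-Jensen, and Gao~\cite{ZBG} gives $kn+2k\Db(D)+8k^2-10k$ for strongly $k$-arc-connected oriented graphs, provided that $k\ge 2$ and $n$ is large in terms of $k$ and $\Db(D)$. To our knowledge, the only earlier argument for Theorem~\ref{thm:kang} in full generality is the original one, which builds dominators, trios, escapers, hubs and absorbers in turn. We give a short proof of the following stronger statement.

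\begin{THM}\label{thm:main}
Let $k,n\ge1$ be integers.
\begin{itemize}
\item[(1)] A strongly $k$-connected $n$-vertex digraph $D$ has a strongly $k$-connected spanning subgraph with at most $kn+110k\Db(D)+354k^2$ edges.
\item[(2)] A strongly $k$-arc-connected $n$-vertex directed multigraph $D$ has a strongly $k$-arc-connected spanning subgraph with at most $kn+110k\Db(D)+354k^2$ edges.
\end{itemize}
\end{THM}

\begin{REM}
The examples in~\cite[Section~3]{Kang} show that terms of order $k\Db(D)$ and $k^2$ are both necessary. We have not tried to optimise the constants.
\end{REM}

\begin{COR}
If $D$ is semicomplete, that is, $\Db(D)=0$, then $kn+354k^2$ edges suffice in both parts of Theorem~\ref{thm:main}.
\end{COR}

We keep the plan of~\cite{KKKS,Kang}, which is to join a sparse linkage structure to $k$ disjoint paths. Two changes make the proof short. First, we replace dominators, trios and absorbers by the fact that vertices far apart in an out-degree ordering are joined by many short paths. This is a variant of the degree-ordering arguments of Pilipczuk~\cite[Section~3.2]{Pilipczuk}; see also Pokrovskiy~\cite[Lemma~2.1]{Pokrovskiy}. Second, we prove a weighted form of the linkage lemma~\cite[Lemma~3.4]{KKKS}. One application of it handles the vertices on and off the paths, for both kinds of connectivity.

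The only results we quote are Menger's theorem, the max-flow min-cut theorem and, for $n=O(k+\Db(D))$, the bounds of Mader and Dalmazzo above. The last two serve the same purpose in~\cite{Kang}.

\medskip
{\bf Organization of the paper.} Section~\ref{sec:prelim} fixes notation and proves the linkage lemma. Section~\ref{sec:idea} outlines the construction, and Section~\ref{sec:objects} supplies its two other parts. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, and Section~\ref{sec:conclude} contains some remarks.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic notions and lemmas}
Throughout, $D$ is as in one of the two parts of Theorem~\ref{thm:main}. We call part~(1) the \emph{vertex case} and part~(2) the \emph{edge case}, and we write
\[
V:=V(D),\qquad \Db:=\Db(D),\qquad \ell:=k+\Db .
\]

\begin{itemize}
\item[(1)] {\bf Digraphs.} There are no loops. A digraph may contain directed $2$-cycles, but only a multigraph may have parallel edges. We identify a set of edges with the spanning subgraph it forms. For vertex sets $X$ and $Y$, possibly overlapping, $e_G(X,Y)$ counts the edges of $G$ with tail in $X$ and head in $Y$. For a function $w$ on vertices, $w(X):=\sum_{v\in X}w(v)$.

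\item[(2)] {\bf Connectivity.} A \emph{fault} is a set of at most $k-1$ vertices in the vertex case, and a set of at most $k-1$ edges in the edge case. The hypothesis on $D$ says that $D-S$ is strongly connected for every fault $S$, and that $n\ge k+1$ in the vertex case. We seek a small set $H\subseteq E(D)$ such that $H-S$ is strongly connected for every fault $S$. In the edge case, a condition $v\notin S$ on a vertex $v$ holds automatically.

\item[(3)] {\bf Paths and fans.} A path is \emph{minimal} if no edge of $D$ leads from one of its vertices to a vertex two or more steps further along it. A \emph{$k$-fan from $v$} consists of $k$ paths starting at $v$, any two of which share only the vertex $v$ (vertex case) or share no edge (edge case). If $S$ is a fault and $v\notin S$, then some path of the fan \emph{avoids} $S$, that is, contains no element of $S$.

\item[(4)] {\bf The tournament $T$.} Fix a tournament $T$ on $V$ as follows. For each adjacent pair of vertices, take one edge of $D$ between them. Join each pair of non-neighbours by a \emph{dummy} edge in either direction. Every vertex is incident with at most $\Db$ dummy edges.
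\end{itemize}

By counting edges, a tournament whose out-degrees are all at most $d$, or whose in-degrees are all at most $d$, has at most $2d+1$ vertices. We also need the following standard forms of Menger's theorem and the max-flow min-cut theorem (see~\cite{BG}).

\begin{PROP}\label{prop:menger}
The following hold.
\begin{itemize}
\item[(1)] Let $H\subseteq E(D)$, $W\subseteq V$ and $v\in V\setminus W$. If $H-S$ has a path from $v$ to $W$ for every fault $S$ with $v\notin S$, then $H$ contains a $k$-fan from $v$ whose paths end in $W$.
\item[(2)] For disjoint sets $A,B$ of $k$ vertices each, $D$ has $k$ paths from $B$ to $A$ that are vertex-disjoint in the vertex case and edge-disjoint in the edge case.
\end{itemize}
\end{PROP}

\begin{PROP}\label{prop:flow}
Let $G$ be a digraph on $W$, and let $w:W\to\mathbb Z_{\ge0}$. The largest size of a set of edges of $G$ in which every vertex $v$ has in-degree and out-degree at most $w(v)$ is
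\begin{equation}\label{eq:cut}
\min_{X,Y\subseteq W}\bigl(w(W\setminus X)+w(W\setminus Y)+e_G(X,Y)\bigr).
\end{equation}
\end{PROP}

The network behind Proposition~\ref{prop:flow} has source $s$, sink $t$, edges $sv'$ and $v''t$ of capacity $w(v)$ for each $v\in W$, and an edge $u'v''$ of capacity $1$ for each $uv\in E(G)$.

\subsection{Sparse linkage structures}
The next lemma gives almost every vertex $v$ a prescribed number $w(v)$ of outgoing and incoming edges, and almost every chosen edge serves both of its ends. The proof adapts the median order and matching argument of~\cite[Section~3]{KKKS}, where $w$ is constant. For median orders see~\cite{HT}, and for their vertex-weighted versions see~\cite{FY,Ghazal}.

\begin{LEM}\label{lem:link}
Let $W\subseteq V$ and $w:W\to\{0,\dots,k\}$. Let $G$ be a spanning subgraph of $T[W]$ such that each $v\in W$ has in-degree and out-degree at most $\ell-w(v)$ in $T[W]-E(G)$. Then there are a set $F\subseteq E(G)$ with $|F|\le w(W)+6k\ell$ and sets $U_o,U_i\subseteq W$, each of size at most $2\ell$, satisfying the following.
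\begin{itemize}
\item[(L1)] Every nonempty $R\subseteq W\setminus U_o$ contains a vertex $v$ with $e_F(v,W\setminus R)\ge w(v)$.
\item[(L2)] Every nonempty $R\subseteq W\setminus U_i$ contains a vertex $v$ with $e_F(W\setminus R,v)\ge w(v)$.
\end{itemize}
\end{LEM}

\begin{proof}
Give each edge $uv$ of $T[W]$ the weight $w(u)w(v)$, and order $W$ so that the total weight of the forward edges is as large as possible. Let $G'$ consist of the forward edges of $G$.

\begin{CLAIM}\label{claim:half}
Let $x\in W$ and $Y\subseteq W$, and let $I$ be an interval of the ordering that starts immediately after $x$. If $e_{G'}(x,Y)<w(x)$, then $w(Y\cap I)\le \frac12w(I)+k(\ell-1)$.
\end{CLAIM}

\begin{proof}[Proof of Claim~\ref{claim:half}]
We have $w(x)>0$, and moving $x$ to just after $I$ does not increase the forward weight. So the in-neighbours of $x$ in $I$, taken in $T$, have total weight at most $\frac12w(I)$. The other vertices of $Y\cap I$ are out-neighbours of $x$ in $T$. There are at most $(w(x)-1)+(\ell-w(x))=\ell-1$ of them, each of weight at most $k$.
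\end{proof}

The claim has a mirror image, in which all edges and the ordering are reversed.

Let $F_0$ be a largest set of edges of $G'$ in which every $v$ has in-degree and out-degree at most $w(v)$. Choose $X,Y$ attaining the minimum~\eqref{eq:cut} for $G'$, with $|X|+|Y|$ as small as possible. Deleting a vertex from $X$ or $Y$ then increases the value, so
\[
e_{G'}(x,Y)<w(x)\ \text{ for all } x\in X,\qquad e_{G'}(X,y)<w(y)\ \text{ for all } y\in Y.
\]
We show that $w(X)+w(Y)\le w(W)+2k\ell$. This is clear if $X\cap Y=\emptyset$. Otherwise let $x$ be the first vertex of $X$, let $y$ be the last vertex of $Y$, and let $I$ be the possibly empty interval strictly between them. Since $X\cap Y\subseteq I\cup\{x,y\}$,
\[
w(X\setminus I)+w(Y\setminus I)\le w(W\setminus I)+2k .
\]
Claim~\ref{claim:half} and its mirror image give
\[
w(Y\cap I)+w(X\cap I)\le w(I)+2k(\ell-1).
\]
The sum of these inequalities is the required bound. By Proposition~\ref{prop:flow},
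\begin{equation}\label{eq:F0}
|F_0|\ge 2w(W)-w(X)-w(Y)\ge w(W)-2k\ell .
\end{equation}

We now add edges to $F_0$ to obtain (L1). Let $L$ be the set of vertices $v\in W$ with $d^+_{G'}(v)<w(v)$. For each $v\in W\setminus L$, add edges of $G'$ leaving $v$ until there are $w(v)$ of them. This adds at most $w(W)-|F_0|$ edges.

To treat $L$, start with $U_o:=L$. While $|U_o|>2\ell$, pick a vertex $v$ of out-degree at least $\ell$ in $T[U_o]$. At least $w(v)$ of the edges from $v$ to $U_o$ lie in $G$. Add $w(v)$ of them, and remove $v$ from $U_o$. This adds at most $w(L)$ edges in total. If $L\ne\emptyset$, apply Claim~\ref{claim:half} to the first vertex $x$ of $L$, with $Y=W$ and with $I$ the set of all vertices after $x$. It gives $w(I)\le 2k(\ell-1)$, so $w(L)\le w(x)+w(I)\le 2k\ell$.

Let $R\subseteq W\setminus U_o$ be nonempty. If $R\cap L=\emptyset$, then the last vertex of $R$ satisfies (L1). Otherwise, the vertex of $R\cap L$ that was removed last from $U_o$ satisfies (L1).

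The mirror image of this procedure, also applied to $F_0$, gives $U_i$ and (L2). Let $F$ consist of $F_0$ and all added edges. By~\eqref{eq:F0},
\[
|F|\le |F_0|+2\bigl(w(W)-|F_0|+2k\ell\bigr)\le w(W)+6k\ell. \qedhere
\]
\end{proof}

\section{Brief idea of the proof of Theorem~\ref{thm:main}}\label{sec:idea}

Order the vertices by non-increasing out-degree in $T$. Let $A$ and $B$ be the first and last $k$ vertices, and let $W$ be what remains after discarding $O(\ell)$ vertices at each end. Take $k$ disjoint paths from $B$ to $A$, so that one of them survives any given fault. It is then enough that, after any fault, every remaining vertex reaches all remaining vertices of $B$ and is reached from all remaining vertices of $A$.

A vertex first enters $W$ through an \emph{escaper}. A vertex of $W$ lying on $m$ of the paths already has $m$ routes to $A$, so we ask Lemma~\ref{lem:link} for only $k-m$ more edges leaving it. Thus the paths and the linkage structure together have $kn+O(k\ell)$ edges, and they lead to the small set $A\cup U_o$. This set lies far before $B$ in the ordering, which lets us join it to $B$ by a \emph{hub} of short paths. The routes out of $A$ are symmetric. The escaper and the hubs have only $O(k\ell)$ edges.

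\section{Basic objects in the construction}\label{sec:objects}

The two objects below are simplified forms of the objects with the same names in~\cite{Kang}.

\subsection{Escapers}

\begin{DEFN}
An \emph{escaper} for $W\subseteq V$ is a set $H\subseteq E(D)$ such that, for every fault $S$ and every vertex $u\notin S$, the subgraph $H-S$ contains
\begin{itemize}
\item[(E1)] a path from $u$ to $W$, and
\item[(E2)] a path from $W$ to $u$.
\end{itemize}
\end{DEFN}

The next lemma is a special case of Lov\'asz's theorem on preserving rooted connectivity~\cite{Lovasz}. We include a direct proof.

\begin{LEM}\label{lem:escape}
Every set $W\subseteq V$ with $|W|\ge k$ has an escaper with at most $2k|V\setminus W|$ edges.
\end{LEM}

\begin{proof}
By symmetry, it suffices to obtain (E1) with $k|V\setminus W|$ edges. Since no fault contains $W$, the set $E(D)$ satisfies (E1). Let $H$ be a minimal subset that does. No edge of $H$ has its tail in $W$, because a path can stop at its first vertex in $W$.

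Let $v\notin W$. By Proposition~\ref{prop:menger}, $H$ contains a $k$-fan from $v$ whose paths end in $W$. Delete the edges leaving $v$ that are not in this fan. Then (E1) still holds: a path in $H-S$ that passes through $v$ can be followed as far as $v$ and continued along a path of the fan that avoids $S$. By minimality nothing was deleted, so $d^+_H(v)=k$.
\end{proof}

\subsection{Hubs}
From now on, write $V=\{v_1,\dots,v_n\}$, where $d_T^+(v_1)\ge\dots\ge d_T^+(v_n)$. Since $T$ is a tournament, we also have $d_T^-(v_1)\le\dots\le d_T^-(v_n)$.

\begin{LEM}\label{lem:short}
Let $Z\subseteq V\setminus\{v_i,v_j\}$. If $j-i\ge 6|Z|+10\Db+3$, then $D-Z$ has a path of length at most $3$ from $v_i$ to $v_j$.
\end{LEM}

\begin{proof}
Suppose not. Put $z:=|Z|$, $X:=N_D^+(v_i)\setminus Z$ and $Y:=N_D^-(v_j)\setminus Z$. Then $X$ and $Y$ are disjoint, and $D$ has no edge from $X$ to $Y$. Moreover,
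\begin{equation}\label{eq:deg}
d_T^+(v_i)\le |X|+z+\Db,\qquad d_T^-(v_j)\le |Y|+z+\Db .
\end{equation}
The left-hand sides add up to at least $d_T^+(v_j)+d_T^-(v_j)=n-1$. Hence at most $2z+2\Db+1$ vertices lie outside $X\cup Y$.

Let $I:=\{v_i,\dots,v_j\}$ and $y\in Y\cap I$. Every edge of $T$ from $X$ to $y$ is a dummy edge, so in $T$ the vertex $y$ has at least $|X|-\Db$ out-neighbours in $X$. Since $d_T^+(y)\le d_T^+(v_i)$, it follows from~\eqref{eq:deg} that $y$ has out-degree at most $z+2\Db$ in $T[Y\cap I]$. Therefore $|Y\cap I|\le 2z+4\Db+1$. The same argument with in-degrees and $v_j$ gives $|X\cap I|\le 2z+4\Db+1$. Altogether, $j-i+1=|I|\le 6z+10\Db+3$, a contradiction.
\end{proof}

\begin{DEFN}
For $A,B\subseteq V$, a \emph{hub from $A$ to $B$} is a set $H\subseteq E(D)$ such that $H-S$ has a path from $a$ to $b$ for every fault $S$ and all $a\in A\setminus S$ and $b\in B\setminus S$.
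\end{DEFN}

\begin{LEM}\label{lem:hub}
Let $A,B\subseteq V$ be nonempty sets such that $j-i\ge 74k+20\Db$ whenever $v_i\in A$ and $v_j\in B$. Then there is a hub from $A$ to $B$ with at most $6k(|A|+|B|)$ edges.
\end{LEM}

\begin{proof}
Let $M$ be a set of $2k-1$ consecutive vertices that lie at least $36k+10\Db$ positions after all of $A$ and at least that many positions before all of $B$.

Fix $a\in A$. For each $x\in M$ in turn, choose a path of length at most $3$ from $a$ to $x$ that avoids $M\setminus\{x\}$ and the internal vertices of the paths already chosen from $a$. At most $3(2k-2)$ vertices have to be avoided, and neither $a$ nor $x$ is among them, so Lemma~\ref{lem:short} provides the path. These $2k-1$ paths pairwise share only $a$, and they have at most $6k$ edges in total. Likewise, for each $b\in B$, choose paths of length at most $3$ from all vertices of $M$ to $b$ that pairwise share only $b$. Let $H$ be the union of all the chosen paths.

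Let $S$ be a fault, $a\in A\setminus S$ and $b\in B\setminus S$. Then $S$ meets at most $k-1$ of the paths from $a$ and at most $k-1$ of the paths to $b$. As $|M|=2k-1$, for some $x\in M$ both the path from $a$ to $x$ and the path from $x$ to $b$ avoid $S$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $h:=75k+20\Db$, and suppose first that $n<2h+k$. In the vertex case with $n\le4k+2$, the digraph $D$ itself has at most $n(n-1)\le30k^2$ edges. Otherwise the bound of Mader or Dalmazzo gives a suitable subgraph with at most $2kn\le kn+40k\Db+151k^2$ edges. So assume that $n\ge2h+k$, and define
\[
A:=\{v_1,\dots,v_k\},\qquad W:=\{v_{h+1},\dots,v_{n-h}\},\qquad B:=\{v_{n-k+1},\dots,v_n\}.
\]

Let $P_1,\dots,P_k$ be paths from $B$ to $A$ as in Proposition~\ref{prop:menger}. In the vertex case, we take shortcuts until each of them is minimal. Let $E_{\rm path}$ be the set of their edges. For $v\in W$, let $m(v)$ be the number of these paths that contain $v$, and put $w(v):=k-m(v)$. In $E_{\rm path}$, each $v\in W$ has in-degree and out-degree $m(v)$, and every other vertex has out-degree at most $k$. Hence
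\begin{equation}\label{eq:path}
|E_{\rm path}|\le kn-w(W).
\end{equation}

Obtain $G$ from $T[W]$ by deleting the dummy edges and the edges of $E_{\rm path}$. Each $v\in W$ loses at most $\Db+m(v)=\ell-w(v)$ edges in each direction. So Lemma~\ref{lem:link} gives $F$, $U_o$ and $U_i$, with $F\subseteq E(D)\setminus E_{\rm path}$.

Since $|W|\ge k$, Lemma~\ref{lem:escape} gives an escaper for $W$ with at most $4kh$ edges. The set $A\cup W$ lies more than $h-k=74k+20\Db$ positions before $B$, and $W\cup B$ lies equally far after $A$. So Lemma~\ref{lem:hub} gives a hub from $A\cup U_o$ to $B$ and a hub from $A$ to $B\cup U_i$, each with at most $6k(2\ell+2k)$ edges.

Let $H$ be the union of $E_{\rm path}$, $F$, the escaper and the two hubs. By~\eqref{eq:path},
\begin{align*}
|H|&\le \bigl(kn-w(W)\bigr)+\bigl(w(W)+6k\ell\bigr)+4kh+12k(2\ell+2k)\\
&=kn+110k\Db+354k^2 .
\end{align*}
Fix a fault $S$. It remains to show that $H-S$ is strongly connected.

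\begin{CLAIM}\label{claim:reach}
For every vertex $u\notin S$, the subgraph $H-S$ has a path from $u$ to $A\cup U_o$ and a path from $B\cup U_i$ to $u$.
\end{CLAIM}

\begin{proof}[Proof of Claim~\ref{claim:reach}]
Let $R$ be the set of vertices of $W$ that $u$ reaches in $H-S$. By (E1), $R$ is nonempty. We may assume that $R\cap U_o=\emptyset$. By (L1), there are $v\in R$ and $w(v)$ edges of $F$ from $v$ to $W\setminus R$. Regard these edges as paths of length one. By the definition of $R$, none of them avoids $S$.

Add to them the $m(v)$ subpaths of $P_1,\dots,P_k$ that run from $v$ to the respective last vertices, which lie in $A$. The resulting $k$ paths form a $k$-fan from $v$. In the edge case, this is because $F\cap E_{\rm path}=\emptyset$. In the vertex case, $m(v)\le 1$ and the $w(v)$ edges have distinct heads. If $v$ lies on $P_t$, then no such head is the next vertex of $P_t$, since $F\cap E_{\rm path}=\emptyset$ and $D$ has no parallel edges. Nor is it a later vertex of $P_t$, since $P_t$ is minimal.

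As $v\notin S$, some path of this fan avoids $S$, and it must be one of those ending in $A$. Thus $u$ reaches $A$ in $H-S$. The second assertion follows in the same way from (E2), (L2) and the initial subpaths of $P_1,\dots,P_k$.
\end{proof}

Let $u,u'\in V\setminus S$. Some $P_t$ avoids $S$; say it runs from $b\in B$ to $a\in A$. In $H-S$, Claim~\ref{claim:reach} and the first hub take us from $u$ to $b$, the path $P_t$ takes us from $b$ to $a$, and the second hub and Claim~\ref{claim:reach} take us from $a$ to $u'$. Hence $H-S$ is strongly connected.
\end{proof}

\section{Concluding Remarks}\label{sec:conclude}

\subsection{Running time}
Lemma~\ref{lem:link} only needs an ordering that cannot be improved by moving a single vertex. Each improving move raises the forward weight, which is an integer between $0$ and $k^2\binom n2$, so local search finds such an ordering in polynomial time. The other steps are sorting, greedy choices, flow computations, and deleting edges one at a time subject to a flow test. Thus the subgraph in Theorem~\ref{thm:main} can be found in polynomial time, as in~\cite{Kang}.

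\subsection{Edge-disjoint paths}
In the edge case, $P_1,\dots,P_k$ may share many vertices, and their total length may be close to $kn$. The construction of $k$-arc-absorbers in Section~5.5 of the arXiv version of~\cite{Kang} bounds this length by the number of internal vertices plus $k$, an estimate that needs the paths to be internally vertex-disjoint. The weights in Lemma~\ref{lem:link} avoid this difficulty, since each passage of a path through $v$ lowers $w(v)$ by one.

\subsection{Improving the upper bound}
Kang~\cite{Kang} conjectured that $kn+k\Db+O(k^2)$ edges suffice in both cases. Our argument does not give this. Of the term $110k\Db$, the escaper contributes $80k\Db$, the hubs $24k\Db$, and the linkage structure $6k\Db$.

\end{document}
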